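\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\title{Harnack's inequality by cones, and eigenfunctions for singular fully nonlinear equations in unbounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemme}[theo]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\osc}{\operatorname*{osc}}
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}
\maketitle

\section{Introduction}

This paper gives a short proof of the two main results of Birindelli and Demengel \cite{BD10}. The first is Harnack's inequality for singular or degenerate fully nonlinear operators, homogeneous of degree $1+\alpha$. The second is the existence of principal eigenfunctions in unbounded domains. One argument covers every dimension and every $\alpha>-1$.

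The inequality in question reads as follows.

\medskip
{\it If $u\ge0$ solves
$$F(x,\nabla u,D^2u)+h(x)\cdot\nabla u|\nabla u|^\alpha+V(x)u^{1+\alpha}=f$$
in $\Omega$, and $\Omega'\subset\subset\Omega$, then}
$$\sup_{\Omega'}u\le K\big(\inf_{\Omega'}u+|f|_\infty^{\frac1{1+\alpha}}\big).$$

D\'avila, Felmer and Quaas \cite{DFQ} proved it for singular operators. In \cite{BD10} it is obtained for all $\alpha>-1$ in the plane, by Serrin's method \cite{Se}. That proof combines a topological argument with barriers on three ellipses, and splits into cases according to $\alpha$, $f$ and $V$.

In higher dimensions the degenerate case is reached through the theory of Imbert and Silvestre \cite{IS} for equations that hold only where the gradient is large; see also \cite{M15} and, for zero order terms, \cite{HKV}. As in the work of Krylov and Safonov \cite{KS}, the heart of the matter is the decay of $|\{u>s\}|$. It is derived in \cite{IS,HKV} from three ingredients: a measure estimate, a barrier and a covering lemma. For uniformly elliptic equations Mooney \cite{M19} removed the covering lemma by using envelopes of paraboloids (see \cite{Sen} for the parabolic case). His proof of the weak Harnack inequality still uses a barrier, and a dichotomy near the boundary. It also needs the equation at points where the gradient may be small.

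Here the three ingredients are replaced by one computation. Let $v=(1+u)^{-1/p}$ with $p$ large, and fix a level $t$. Given $y$ with $v(y)<t$, place the vertex of a cone at $(y,t)$ and decrease its \emph{slope} until it touches the graph of $v$. At the contact point the equation becomes a single inequality, (\ref{key}) below. It says both that the contact occurs below the level $2t$, and that the vertex depends on the contact point with a bounded derivative. So the set $\{v<t\}$ is controlled in measure by the layer $\{t<v<2t\}$, and the decay follows. No barrier, covering lemma, comparison principle or planar topology is used. The only non-elementary tool is Alexandrov's theorem on convex functions, which the planar proof does not need but \cite{IS,M19} do.

The works closest to this one are \cite{IS} and \cite{M19}. Measuring a contact set through the map from contact points to vertices goes back to Cabr\'e \cite{Ca} and Savin \cite{Sa}. The restriction to large gradients and the treatment of nonsmooth functions follow \cite{IS}. Comparing a whole level set with the next layer is in the spirit of \cite{M19}. The step from the decay to Harnack's inequality is classical \cite{KS,CC,IS}. What appears to be new is to vary the slope of the test function instead of its height. (It is observed in \cite{IS} that cones do not work when they are translated vertically.)

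The principal eigenvalues are defined through positive supersolutions, following Berestycki, Nirenberg and Varadhan \cite{BNV}. As in \cite{BD10}, we take the theory in bounded smooth domains \cite{BD07} as known, and reach unbounded domains by exhaustion. No other result on these equations is used.

\section{Assumptions on $F$}

Let $\Omega\subset\R^N$ be a domain, that is, a connected open set, and let $S$ be the space of symmetric matrices. Fix $\alpha>-1$ and $0<a\le A$. Throughout, $h$, $V$ and $f$ are bounded and continuous, and $F$ satisfies the following two conditions.
\begin{itemize}
\item[(H1)] $F$ is continuous on $\Omega\times(\R^N\setminus\{0\})\times S$, and $F(x,t\xi,\mu X)=|t|^\alpha\mu F(x,\xi,X)$ for $t\ne0$, $\mu\ge0$.
\item[(H2)] $a|\xi|^\alpha\tr P\le F(x,\xi,X+P)-F(x,\xi,X)\le A|\xi|^\alpha\tr P$ for $P\ge0$.
\end{itemize}
With $\M^-(X)=a\tr X^+-A\tr X^-$ and $\M^+(X)=-\M^-(-X)$, they give
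\begin{equation}\label{pucci}
|\xi|^\alpha\M^-(X)\le F(x,\xi,X)\le|\xi|^\alpha\M^+(X).
\end{equation}

The remaining hypotheses of \cite{BD10} serve only to quote the existence of eigenfunctions in bounded domains. Here $\omega$ is a continuous function with $\omega(0)=0$.
\begin{itemize}
\item[(H3)] $|F(x,\xi,X)-F(y,\xi,X)|\le\omega(|x-y|)\,|\xi|^\alpha|X|$.
\item[(H4)] $F(x,\zeta(x-y),X)-F(y,\zeta(x-y),-Z)\le\omega(\zeta|x-y|^2)$ whenever $x\ne y$, $\zeta>0$ and
$$-\zeta\begin{pmatrix}I&0\\0&I\end{pmatrix}\le\begin{pmatrix}X&0\\0&Z\end{pmatrix}\le4\zeta\begin{pmatrix}I&-I\\-I&I\end{pmatrix}.$$
\item[(H5)] If $\alpha\le0$, then $h$ is H\"older continuous of exponent $1+\alpha$. If $\alpha>0$, then $(h(x)-h(y))\cdot(x-y)\le0$.
\end{itemize}
Conditions (H3) and (H4) are automatic when $F$ does not depend on $x$.

We write $G[u]=F(x,\nabla u,D^2u)+h\cdot\nabla u|\nabla u|^\alpha$ and use the viscosity notion of \cite{BD07}. For continuous $g$, a continuous function $u$ satisfies $G[u]\le g$ if
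\begin{itemize}
\item[(i)] $G[\varphi](x)\le g(x)$ whenever a function $\varphi$, of class $C^2$ near $x$, touches $u$ from below at $x$ and $\nabla\varphi(x)\ne0$;
\item[(ii)] $g\ge0$ on every ball on which $u$ is constant.
\end{itemize}
The inequality $G[u]\ge g$ is defined symmetrically, and zero order terms are regarded as part of $g$. Replacing $u$ by $-u$ replaces $F$ by $\tilde F(x,\xi,X)=-F(x,\xi,-X)$, which satisfies the same hypotheses as $F$.

Finally, $B_r=B(0,r)$, and $|E|$ is the Lebesgue outer measure of $E$. A constant is \emph{universal} if it depends only on $N$, $a$ and $A$.

\section{Main results}

\subsection{Harnack's inequality}

\begin{theo}[Harnack's inequality]\label{harnack}
Assume (H1) and (H2), and let $u\ge0$ solve $G[u]+Vu^{1+\alpha}=f$ in $\Omega$.

(a) There is a universal $K_0\ge3$ such that, if $B(x_0,8r)\subset\Omega$ and $r|h|_\infty+r^{2+\alpha}|V|_\infty\le\frac12$, then
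$$\sup_{B(x_0,r/4)}u\le K_0\Big(\inf_{B(x_0,r/4)}u+\big(2r^{2+\alpha}|f|_\infty\big)^{\frac1{1+\alpha}}\Big).$$

(b) For $\Omega'\subset\subset\Omega$ there is $K$, depending only on $\Omega$, $\Omega'$, $a$, $A$ and bounds for $|h|_\infty$ and $|V|_\infty$, such that
$$\sup_{\Omega'}u\le K\big(\inf_{\Omega'}u+|f|_\infty^{\frac1{1+\alpha}}\big).$$
\end{theo}

This contains Theorems 3.1 and 3.2 and Remark 3.3 of \cite{BD10}, which assume $N=2$, (H3)--(H5), and either $f=0$ or $V\le0$.

\begin{cor}\label{holder}
There is a universal $\gamma\in(0,1)$ with the following property. If $u$ is a bounded solution of $G[u]=f$ in $B(x_0,R)$ and $0<\rho\le R\le(1+|h|_\infty)^{-1}$, then
$$\osc_{B(x_0,\rho)}u\le2\Big(\frac\rho R\Big)^\gamma\Big(\osc_{B(x_0,R)}u+R|f|_\infty^{\frac1{1+\alpha}}\Big).$$
\end{cor}

\begin{cor}[Liouville]\label{liouville}
A solution of $F(x,\nabla u,D^2u)=0$ in $\R^N$ that is bounded below is constant.
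\end{cor}

\subsection{Existence results in unbounded domains}

For a bounded smooth domain $D\subset\Omega$, set
\begin{align*}
\overline\lambda(D)&=\sup\{\lambda:\ G[\varphi]+(V+\lambda)\varphi^{1+\alpha}\le0\text{ in $D$ for some }\varphi>0\},\\
\underline\lambda(D)&=\sup\{\lambda:\ G[\varphi]+(V+\lambda)|\varphi|^\alpha\varphi\ge0\text{ in $D$ for some }\varphi<0\}.
\end{align*}
As in \cite{BD10}, $\overline\lambda(\Omega)$ and $\underline\lambda(\Omega)$ are the infima of these numbers over all such $D$.

\begin{theo}\label{eigen}
Let $\Omega\subset\R^N$ be any domain, and assume (H1)--(H5). There are locally H\"older continuous functions $\phi>0$ and $\psi<0$ such that, in $\Omega$,
$$G[\phi]+(V+\overline\lambda(\Omega))\phi^{1+\alpha}=0,\qquad
G[\psi]+(V+\underline\lambda(\Omega))|\psi|^\alpha\psi=0.$$
\end{theo}

This contains the existence theorem of \cite{BD10}. There $\Omega$ is smooth and, for $N\ge3$, one needs $\alpha\le0$ and $F$ independent of $x$. The H\"older estimate obtained there is local as well.

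\section{Known results}

We quote the following theorem of \cite{BD07} in the form recalled in \cite[Section 3.2]{BD10}.\footnote{In \cite{BD07} the value $\alpha=0$ is listed under the second alternative of (H5). A Lipschitz $h$ enters the comparison arguments there through the same error term as for $\alpha<0$.}

\begin{theo}\label{bounded}
Assume (H1)--(H5), and let $D\subset\subset\Omega$ be a smooth domain. Then $\overline\lambda(D)$ is finite, and there is $\varphi\in C(\overline D)$, positive in $D$ and zero on $\partial D$, with $G[\varphi]+(V+\overline\lambda(D))\varphi^{1+\alpha}=0$ in $D$.
\end{theo}

We also need two standard facts from real analysis.

\begin{lemme}\label{convex}
Let $v+c|x|^2$ be convex on $\R^N$, for some $c$. Below, $x'$ tends to $x$ through points where $v$ is differentiable.

(a) (Alexandrov) At almost every $x$, the function $v$ has a second order Taylor expansion, and $\nabla v(x')=\nabla v(x)+D^2v(x)(x'-x)+o(|x'-x|)$.

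(b) If a $C^2$ function touches $v$ from above at $x$, then $v$ is differentiable at $x$ and $\nabla v(x')=\nabla v(x)+O(|x'-x|)$.
\end{lemme}

\noindent{\em Proof.} For (a) see \cite[Theorem 14.25]{Vi}. In (b), after adding a quadratic polynomial, we may assume that $v$ is convex, $v(x)=0$ and $v(z)\le C|z-x|^2$ near $x$. Then $v(z)\ge-v(2x-z)\ge-C|z-x|^2$. A convex function that is $O(\rho^2)$ on $B(x,2\rho)$ has gradient $O(\rho)$ on $B(x,\rho)$. \qed

\begin{lemme}\label{measure}
Let $T\subset\R^N$ be bounded and $Y:T\to\R^N$. Suppose that
$$\ell(x)=\limsup_{T\ni x'\to x}\frac{|Y(x')-Y(x)|}{|x'-x|}$$
(taken to be $0$ at isolated points) is finite on $T$, and that $\ell\le c$ almost everywhere on $T$. Then $|Y(T)|\le c^N|T|$.
\end{lemme}

\noindent{\em Proof.} Suppose $\ell<c'$ on $E\subset T$. Let $E_j$ be the set of $x\in E$ such that $|Y(x')-Y(x)|\le c'|x'-x|$ for all $x'\in T\cap B(x,1/j)$. Lebesgue outer measure is the Hausdorff measure $\mathcal H^N$, so $|Y(E_j)|\le c'^N|E_j|$. The sets $E_j$ increase to $E$, hence $|Y(E)|\le c'^N|E|$. Apply this to $\{\ell\le c\}$ with $c'\downarrow c$, and to the null sets $\{c<\ell<m\}$, $m\in\mathbb N$. \qed

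\section{Proofs of the main results}

\subsection{Proof of existence}

We first deduce Theorem \ref{eigen} from Theorem \ref{harnack} and Corollary \ref{holder}, which are proved independently in the next subsection.

\medskip
\noindent{\em Proof of Theorem \ref{eigen}.} It suffices to construct $\phi$, since the same result for $\tilde F$ gives $-\psi$. Exhaust $\Omega$ by smooth domains $\Omega_n\subset\subset\Omega_{n+1}$ and fix $x_1\in\Omega_1$. By definition the numbers $\lambda_n=\overline\lambda(\Omega_n)$ are nonincreasing, and the choice $\varphi=1$ shows that $\lambda_n\ge-|V|_\infty$. So they converge to a finite $\lambda\ge\overline\lambda(\Omega)$.

Let $\phi_n$ be given by Theorem \ref{bounded} in $\Omega_n$, with $\phi_n(x_1)=1$. Thus $G[\phi_n]=g_n:=-(V+\lambda_n)\phi_n^{1+\alpha}$. On each compact subset of $\Omega$, for large $n$, Theorem \ref{harnack} bounds $\phi_n$ between two positive constants, and Corollary \ref{holder} gives a uniform H\"older bound. Along a subsequence, $\phi_n$ therefore converges locally uniformly to a locally H\"older function $\phi>0$, and $g_n\to g:=-(V+\lambda)\phi^{1+\alpha}$.

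We check that $G[\phi]\le g$; the opposite inequality is symmetric. Condition (i) passes to the limit in the usual way, because $F$ is continuous where $\xi\ne0$. Suppose that (ii) fails. Then there are $\eta>0$ and a ball $\overline B(x_0,2\rho)$ on which $\phi$ is constant and $g_n\le-\eta$ for large $n$. Fix $q>\frac{2+\alpha}{1+\alpha}$. Given $y\in B(x_0,\rho)$, let $x$ minimize $\phi_n+|\cdot-y|^q$ on $\overline B(x_0,2\rho)$. Then $|x-y|^q\le\osc\phi_n\to0$, uniformly in $y$. If $x\ne y$, condition (i) for $\phi_n$ gives
$$-C|x-y|^{q(1+\alpha)-(2+\alpha)}\le-\eta,$$
which is false for large $n$. Hence $\phi_n(y)\le\phi_n(z)+|z-y|^q$ for all $y,z\in B(x_0,\rho)$. Since $q>1$, $\phi_n$ is constant on this ball, contradicting (ii) for $\phi_n$.

So $G[\phi]+(V+\lambda)\phi^{1+\alpha}=0$ in $\Omega$. Restricting $\phi$ to a bounded smooth domain $D\subset\Omega$ gives $\overline\lambda(D)\ge\lambda$. Therefore $\lambda=\overline\lambda(\Omega)$. \qed

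\subsection{Proof of Harnack's inequality}

We say that a positive continuous function $u$ satisfies $(S^-)$ if
$$\M^-(D^2\varphi(x))\le|\nabla\varphi(x)|$$
whenever a $C^2$ function $\varphi$ touches $u$ from below at $x$ and $|\nabla\varphi(x)|>u(x)$. It satisfies $(S^+)$ if $\M^+(D^2\varphi(x))\ge-|\nabla\varphi(x)|$ whenever $\varphi$ touches $u$ from above at $x$ and $|\nabla\varphi(x)|>u(x)$. Both conditions are unchanged when $u$ is multiplied by a positive constant.

The next proposition is the main step.

\begin{prop}\label{decay}
There are universal $C_0,\varepsilon>0$ such that, if $u$ satisfies $(S^-)$ in $B_7$, then
$$|\{u>s\}\cap B_1|\le C_0\Big(\frac{u(0)}s\Big)^\varepsilon|B_1|\qquad\text{for all }s>0.$$
\end{prop}

\noindent{\em Proof.} Normalize $u(0)=1$, and regularize $u$ by
$$u_\delta(x)=\inf_{z\in B_7}\{u(z)+|x-z|^2/\delta\},\qquad x\in\R^N.$$
Then $u_\delta\ge0$, the function $u_\delta-|x|^2/\delta$ is concave, and $u_\delta\uparrow u$ in $B_6$ as $\delta\downarrow0$. For small $\delta$ and all $x\in B_6$, the infimum is attained at some $z\in B_7$, and $u(z)\le u_\delta(x)$. A test function for $u_\delta$ at $x$ becomes, after a translation, a test function for $u$ at $z$. So $u_\delta$ satisfies $(S^-)$ in $B_6$. It suffices to bound $|\{u_\delta>s\}\cap B_1|$ independently of $\delta$.

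Set
$$\Lambda=\frac{NA+4}a,\qquad p=4\Lambda\ge4,\qquad v=(1+u_\delta)^{-1/p}.$$
Then $0<v\le1$ and $v(0)\ge2^{-1/4}>\frac34$. Also $v+|x|^2/\delta$ is convex, because $s\mapsto(1+s)^{-1/p}$ is convex with derivative in $[-1,0]$. Define
$$E_t=\{y:\ v(y)<t,\ |y|<1+4t\}.$$

\noindent{\bf Claim:} $|E_t|\le(1+\Lambda)^N\,|E_{2t}\setminus E_t|$ for $0<t\le\frac14$.

\medskip
\noindent{\em The cones.} Write $w=v-t$. For $y\in E_t$, let
$$L=\max_{x\in\overline B_6\setminus\{y\}}\frac{w(x)}{|x-y|}.$$
The maximum exists because $w<0$ near $y$ and $w(0)>\frac12$. Since $|y|<2$, the choice $x=0$ gives $L>\frac14$. A maximum point $x$ therefore satisfies
\begin{equation}\label{near}
0<|x-y|=\frac{w(x)}L<4w(x)<4.
\end{equation}
So $x\in B_6$, and the cone $t+L|\cdot-y|$, which is smooth near $x$, touches $v$ from above at $x$. By Lemma \ref{convex}(b), $\nabla v(x)=Le$ with $e=\frac{x-y}{|x-y|}$. Thus $x$ determines the vertex:
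$$y=Y(x):=x-w(x)\frac{\nabla v(x)}{|\nabla v(x)|^2}.$$
Let $T$ be the set of all these maximum points, as $y$ ranges over $E_t$. Then $Y(T)=E_t$. By Lemma \ref{convex}(b), the function $\ell$ of Lemma \ref{measure} is finite on $T$.

\medskip
\noindent{\em The equation.} Let $x\in T$ be a point where Lemma \ref{convex}(a) holds, and evaluate everything at $x$. The Hessian of the cone is at most $\frac L{|x-y|}I=\frac{L^2}wI$, so
$$P:=I-\frac w{L^2}D^2v\ge0.$$
Differentiating $1+u_\delta=v^{-p}$ gives
$$|\nabla u_\delta|=pv^{-p-1}L,\qquad
D^2u_\delta=pv^{-p-1}\frac{L^2}w\Big(P-I+(p+1)\frac wv\,e\otimes e\Big).$$
Since $pL>1\ge v$, we have $|\nabla u_\delta|>v^{-p}>u_\delta$. So we may apply $(S^-)$ to the Taylor polynomial of $u_\delta$ minus $\eta|\cdot-x|^2$, and let $\eta\to0$. This gives
$$\M^-\Big(P-I+(p+1)\frac wv\,e\otimes e\Big)\le\frac wL<4.$$
As $\M^-(Q-I)\ge a\tr Q-NA$ for $Q\ge0$, we obtain
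\begin{equation}\label{key}
\boxed{\ \tr P+(p+1)\frac wv\le\Lambda.\ }
\end{equation}

Both terms on the left are nonnegative. The bound on the second gives $w<v/2$, that is, $t<v(x)<2t$. By (\ref{near}), $|x|<|y|+4t<1+8t$. Hence $x\in E_{2t}\setminus E_t$.

The bound on the first gives $\|P\|\le\Lambda$. By Lemma \ref{convex}(a), $Y$ is differentiable at $x$ relative to $T$, with
$$DY=I-e\otimes e-(I-2e\otimes e)\frac w{L^2}D^2v=e\otimes e+(I-2e\otimes e)P.$$
The matrix $I-2e\otimes e$ is a reflection, so $\ell(x)\le1+\Lambda$.

Both conclusions hold at almost every $x\in T$, and Lemma \ref{measure} yields the claim:
$$|E_t|=|Y(T)|\le(1+\Lambda)^N|T|\le(1+\Lambda)^N|E_{2t}\setminus E_t|.$$

\noindent{\em Iteration.} Since $E_t\subset E_{2t}$, the claim says that $|E_t|\le2^{-\sigma}|E_{2t}|$, where $2^\sigma=1+(1+\Lambda)^{-N}$. As $E_{1/2}\subset B_3$, it follows that $|E_t|\le Ct^\sigma$ for $t\le\frac12$, with $C$ universal. Finally, $\{u_\delta>s\}\cap B_1\subset E_{s^{-1/p}}$. This proves the proposition with $\varepsilon=\sigma/p$ for $s\ge2^p$. For smaller $s$ it is trivial after enlarging $C_0$. \qed

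\begin{prop}\label{sup}
If $U$ satisfies $(S^-)$ and $(S^+)$ in $B_7$, then $U\le K_0U(0)$ in $B_{1/2}$, with $K_0\ge3$ universal.
\end{prop}

\noindent{\em Proof.} Normalize $U(0)=1$ and let $\beta=N/\varepsilon$. Choose universal $\eta\in(0,1)$ and $\kappa\in(0,\eta/8)$ with
$$C_0(4\eta)^\varepsilon\le\tfrac12,\qquad(1-7\kappa)^{-\beta}\le1+\eta.$$
Let $z$ maximize $(1-|x|)^\beta U(x)$ on $\overline B_1$, and put $d=1-|z|$, $H=U(z)$, $\rho=\kappa d$. It suffices to bound $d^\beta H$.

By maximality, $U\le(1+\eta)H$ in $B(z,7\rho)\subset B_1$. Hence
$$W(x)=1+2\eta-\frac{U(z+\rho x)}H$$
satisfies $W\ge\eta$ in $B_7$, and $W(0)=2\eta$. Suppose that $\varphi$ touches $W$ from below with $|\nabla\varphi|>W$. The corresponding function touching $U$ from above has gradient of length greater than $H\eta/\rho>2H>U$. Then $(S^+)$ gives $\M^-(D^2\varphi)\le\rho|\nabla\varphi|$. So $W$ satisfies $(S^-)$.

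By Proposition \ref{decay}, $W\le\frac12$ on at least half of $B_1$. Thus $U>H/2$ on at least half of $B(z,\rho)$. Proposition \ref{decay}, now applied to $U$, gives
$$\tfrac12(\kappa d)^N\le C_0(2/H)^\varepsilon,\qquad\text{that is,}\qquad(d^\beta H)^\varepsilon\le2^{1+\varepsilon}C_0\kappa^{-N}.$$
\qed

\noindent{\em Proof of Theorem \ref{harnack}.} (a) Take $y\in B(x_0,r/4)$ and $k>(2r^{2+\alpha}|f|_\infty)^{\frac1{1+\alpha}}$, and set $U(x)=u(y+rx)+k$ in $B_7$. Let $\varphi$ touch $U$ from below at a point where $|\nabla\varphi|>U\ge k$. The equation and (\ref{pucci}) give
$$|\nabla\varphi|^\alpha\M^-(D^2\varphi)\le r|h|_\infty|\nabla\varphi|^{1+\alpha}+r^{2+\alpha}|V|_\infty U^{1+\alpha}+\tfrac12k^{1+\alpha}\le|\nabla\varphi|^{1+\alpha}.$$
So $U$ satisfies $(S^-)$, and in the same way $(S^+)$. By Proposition \ref{sup}, $u\le K_0(u(y)+k)$ in $B(y,r/2)\supset B(x_0,r/4)$. Now take the infimum over $y$ and $k$.

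(b) Note that
\begin{equation}\label{small}
r\le\frac1{2(1+|h|_\infty+|V|_\infty)}
\end{equation}
implies both the smallness condition in (a) and $(2r^{2+\alpha})^{\frac1{1+\alpha}}\le r$. Take a compact connected set $Q$ with $\Omega'\subset Q\subset\Omega$, and $r<\frac18\operatorname{dist}(Q,\partial\Omega)$ satisfying (\ref{small}). Cover $Q$ by $m$ balls of radius $r/4$ centered on $Q$. By (a), the supremum of $u+|f|_\infty^{1/(1+\alpha)}$ on each ball is at most $K_0+1$ times its infimum. Any two points of $Q$ are joined by a chain of at most $m$ overlapping balls, so $K=(K_0+1)^m$ works. \qed

\noindent{\em Proof of Corollary \ref{holder}.} Let $M(\rho)$ and $m(\rho)$ be the supremum and infimum of $u$ on $B(x_0,\rho)$. Put $o=M-m$ and $k=|f|_\infty^{1/(1+\alpha)}$. Apply Theorem \ref{harnack}(a), with $V=0$ and $r=\rho/8$, to $u-m(\rho)$ and to $M(\rho)-u$, the latter with $\tilde F$. This $r$ satisfies (\ref{small}), and adding the two inequalities gives
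$$o(\rho/32)\le\tau\,o(\rho)+\frac{k\rho}4,\qquad\tau=\frac{K_0-1}{K_0+1}\in[\tfrac12,1).$$
Hence $o(\rho)+k\rho$ shrinks by at least the factor $\tau$ when $\rho$ is divided by $32$. Iterating gives the result, with $32^{-\gamma}=\tau$. \qed

\noindent{\em Proof of Corollary \ref{liouville}.} Apply Theorem \ref{harnack}(a) to $u-\inf u$, with $h=0$ and $V=f=0$, and let $r\to\infty$. \qed

\end{document}
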